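\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\bM{\mathbb{M}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\sfm{\mathsf{m}}
\def\sfs{\mathsf{s}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sobolev solvability and weak uniqueness]{Sobolev solvability and weak
uniqueness for parabolic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

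\begin{abstract}
We show that the $W^{1,2}_p$-solvability of a uniformly parabolic equation in
nondivergence form does not imply weak uniqueness for the associated diffusion
unless $p\ge d+1$. For every $p_0<d+1$ we construct an operator which has unique
solvability and the usual a priori estimate in $W^{1,2}_p$ for all
$p\in(1,p_0]$, but whose martingale problem has more than one solution. If
$d\ge3$ and $p_0<d$, the coefficients can be taken independent of time. Both
ranges are sharp. This answers a question of Krylov. We also prove that weak
uniqueness does hold in the class for which the question was raised, where the
coefficients are measurable in time and two spatial variables and satisfy a
VMO-type condition.
\end{abstract}

\maketitle

\section{Introduction}

We study the relation between two kinds of well-posedness for the operator
$$
Pu=u_t+a^{ij}(t,x)D_{ij}u
$$
with bounded, measurable and uniformly elliptic coefficients. The first is the
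unique solvability in $W^{1,2}_p(\bR^{d+1})$ of the equation
\begin{equation}\label{pde}
Pu-\lambda u=f .
\end{equation}
The second is \emph{weak uniqueness}: for each $(t_0,x_0)$, all solutions of
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sqrt{2a}\,(t_0+s,x_s)\,dw_s,
\end{equation}
on whatever probability space, have the same distribution.

When $p\ge d+1$, It\^o's formula applies to functions in $W^{1,2}_p$, and the
first property implies the second. This implication is one of the main
applications of the $L_p$ theory of equations with discontinuous coefficients.
That theory is available for all $p\in(1,\infty)$ when the coefficients are VMO
\cite{CFL,BC}, or measurable in time and VMO in space \cite{Kr07}. Kim and
Krylov \cite{KK} allowed them to be measurable in one spatial variable. Krylov
\cite{Kr09} let the direction of measurability depend on the ball, for elliptic
equations and $p>2$, and Dong \cite{Dong} obtained the corresponding result for
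parabolic equations and all $p\in(1,\infty)$.

For rougher coefficients one can only expect a restricted range of $p$. Dong and
Krylov \cite{DK} proved solvability for $p>2$ close to $2$ when the coefficients
are measurable in time and two spatial variables and VMO in the others, under a
condition on $a^{11}+a^{22}$. Such a restriction on $p$ is necessary even for
piecewise constant coefficients \cite{DKim}; see also \cite{DL} for equations in
one space dimension. Weak uniqueness is known in some further cases, for which we
refer to \cite{SV,BP,Kr04}. For general measurable coefficients it fails, by the
examples of Nadirashvili \cite{Na} and Safonov \cite{Sa}, and limits of solutions
with smoothed coefficients can be very irregular \cite{LST}.

Between these results lie the operators that have a complete $L_p$ theory, but
only for $p$ too small for It\^o's formula. Krylov \cite{Kr19} asked whether
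\eqref{sde} can have solutions with different distributions although \eqref{pde}
is uniquely solvable in a space containing $C_0^\infty$. For a class slightly
larger than that of \cite{DK} he proved uniqueness among the solutions whose
Green's functions have a certain summability, and he left the question open for
this class too.

In this article we answer both forms of the question. In general, weak uniqueness
can fail, and it can do so for an operator which is solvable in $W^{1,2}_p$ for
all $p\in(1,p_0]$, where $p_0<d+1$ is arbitrary (Theorem \ref{thmA}). Thus the
classical threshold $d+1$ is exact, and so is the threshold $d$ for
time-independent coefficients. For these operators, smoothing the coefficients
can produce a limit other than the unique Sobolev solution. For the class of
\cite{Kr19}, on the other hand, weak uniqueness holds (Theorem \ref{thmB}).

The coefficients in Theorem \ref{thmA} are laminates of infinite rank. Producing
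nonuniqueness by oscillations on infinitely many scales is an idea from
\cite{Na,Sa}, and iterated laminates are a familiar way to prescribe the
integrability of derivatives, see for instance \cite{Fa}. What we add is a finite
system of laminations with two consistent families of effective coefficients,
one of which amplifies second derivatives at a rate that is subcritical in
$L_{p_0}$. To prove the a priori estimate we follow a solution from each scale to
the next and apply the theorem of \cite{Dong} at every step. The proof of Theorem
\ref{thmB} is a level set argument in the manner of Caffarelli and Peral
\cite{CP}, carried out with respect to the Green's function of an arbitrary
solution of \eqref{sde}. It uses a reverse H\"older inequality of the
Fabes--Stroock type \cite{FS}, together with a stronger inequality for sets that
depend on only two spatial variables.

The results are stated in Section \ref{sec2}. Section \ref{sec3} contains the
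estimate for layered coefficients and the system of laminations. Theorem
\ref{thmA} is proved in Section \ref{sec4} and Theorem \ref{thmB} in Section
\ref{sec5}.

\section{Notation and main results}\label{sec2}

Points of $\bR^{d+1}$ are written $z=(z^0,z^1,\dots,z^d)=(t,x)$. By $Du$ and
$D^2u$ we denote derivatives in $x$, and $W^{1,2}_p$ consists of the functions
with $u,u_t,Du,D^2u\in L_p$. For $\delta\in(0,1]$, let $\bS_\delta$ be the set of
symmetric $d\times d$ matrices with eigenvalues in $[\delta,\delta^{-1}]$. All
coefficients are Borel functions with values in some $\bS_\delta$. We write
$(f)_E$ for the average of $f$ over $E$, and
$$
C_r(t,x)=(t-r^2,t+r^2)\times B_r(x),\qquad C_r=C_r(0,0).
$$
The sign of $u_t$ in $P$ is the one that matches \eqref{sde}. Results quoted for
the opposite sign apply after reversing time.

We say that $P$ is \emph{$W^{1,2}_p$-solvable} if there are $N,\lambda_0>0$ with
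the following properties. For all $\lambda\ge\lambda_0$ and
$u\in W^{1,2}_p(\bR^{d+1})$,
\begin{equation}\label{est}
\lambda\|u\|_{L_p}+\sqrt\lambda\|Du\|_{L_p}+\|D^2u\|_{L_p}+\|u_t\|_{L_p}
\le N\|Pu-\lambda u\|_{L_p},
\end{equation}
and for every $f\in L_p(\bR^{d+1})$ equation \eqref{pde} has a (unique) solution
in $W^{1,2}_p(\bR^{d+1})$.

Here is our main result.

\begin{theorem}\label{thmA}
Let $d\ge2$ and $p_0\in(1,d+1)$. There exist $\delta>0$ and a diagonal
coefficient matrix $a:\bR^{d+1}\to\bS_\delta$ such that

i) $P$ is $W^{1,2}_p$-solvable for every $p\in(1,p_0]$;

ii) equation \eqref{sde} with $(t_0,x_0)=(0,0)$ has two solutions with different
distributions.

If $d\ge3$ and $p_0<d$, then $a$ can be chosen independent of $t$.
\end{theorem}

\begin{remark}\label{remE}
If $a=a(x)$ and $P$ is $W^{1,2}_p$-solvable, then the elliptic equation
$a^{ij}D_{ij}u-\lambda u=f$ is uniquely solvable in $W^2_p(\bR^d)$ for
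$\lambda\ge\lambda_0$, with the estimate corresponding to \eqref{est}. For the
estimate, apply \eqref{est} to $u(x)\xi(t/n)$ with a cutoff function $\xi$ and
let $n\to\infty$. For existence, solve \eqref{pde} with right-hand side
$f(x)\xi(t/n)$, average the solution in $t$ against a smooth probability density
$n^{-1}\eta(t/n)$ with $\xi=1$ on $\supp\eta$, and take a weak limit. So Theorem
\ref{thmA} also gives elliptic examples.
\end{remark}

\begin{corollary}\label{corS}
Let $d\ge2$ and $p\in(1,\infty)$. The $W^{1,2}_p$-solvability implies weak
uniqueness, for all $\delta$ and all $\bS_\delta$-valued $a$, if and only if
$p\ge d+1$. For time-independent coefficients and $d\ge3$, it does so if and only
if $p\ge d$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thmA}. Sufficiency is classical. It\^o's formula,
applied to the solutions of \eqref{pde} or of the elliptic equation in Remark
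\ref{remE}, determines the one-dimensional distributions of $x_t$ for every
starting point. This implies weak uniqueness by \cite[\S6.2]{SV}.
\end{proof}

\begin{corollary}\label{corA}
Let $a$ be the matrix constructed for Theorem \ref{thmA}, $p\in(1,p_0]$ and
$\lambda\ge\lambda_0$. There are $f\in C_0^\infty$ and smooth $\bS_\delta$-valued
matrices $a_n\to a$ a.e.\ such that the bounded solutions of the equations
$D_tu_n+a_n^{ij}D_{ij}u_n-\lambda u_n=f$ converge locally uniformly to a function
which is not the $W^{1,2}_p$ solution of \eqref{pde}.
\end{corollary}

For the second theorem let $d\ge3$ and write $x=(x',x'')$ with $x'=(x^1,x^2)$.
We call $\bar a$ a \emph{model} if it is $\bS_\delta$-valued, depends only on
$(t,x')$, and $\bar a^{11}+\bar a^{22}$ depends only on $t$.

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0\in(0,1]$ such that for each $C=C_r(z)$ with $r\le R_0$ some model
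$\bar a$ satisfies $(|a-\bar a|)_C\le\gamma$.
\end{assumption}

This is the assumption of \cite{Kr19}, up to changing $\gamma$ and $R_0$ by
constant factors and $\delta$ to $\delta^3$. There the model is formed from the
averages of $a$ over $x''$ and over $x$.

\begin{theorem}\label{thmB}
Let $d\ge3$. There is $\gamma=\gamma(d,\delta)>0$ such that weak uniqueness holds
under Assumption \ref{ass} $(\gamma)$.
\end{theorem}

\begin{remark}
A bounded drift can be added by Girsanov's theorem. If $a=a(x)$, no condition on
$\bar a^{11}+\bar a^{22}$ is needed: divide $a$ by $a^{11}+a^{22}$, which is a
random change of time. The directions $x'$ are fixed in Theorem \ref{th B}. We do
not treat the version with variable directions proposed in \cite{Dong}.
\end{remark}

\section{Preliminaries}\label{sec3}

We use the following facts from \cite[Ch.~2]{Kr80}. Equation \eqref{sde} always
has a solution. Every solution satisfies
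\begin{equation}\label{kry}
E\int_0^T|f(t_0+t,x_t)|\,dt\le N(d,\delta,T)\|f\|_{L_{d+1}},
\end{equation}
and It\^o's formula holds for functions of class $W^{1,2}_{d+1,\rm loc}$. For
functions of $x$ alone, $d+1$ can be replaced by $d$. If $\bS_\delta$-valued
$a_n$ converge to $a$ a.e., then the distributions of any corresponding solutions
are tight, and their limit points are distributions of solutions for $a$.

Call $a$ \emph{layered with constant} $K\ge1$ if $a(z)=\Phi(z,z^k)$ for some
$k\in\{0,\dots,d\}$, where $\Phi$ is $\bS_\delta$-valued, measurable in its last
argument, and $|\Phi(z,s)-\Phi(y,s)|\le K|z-y|$. Call $a$ \emph{locally layered}
if, for some $r>0$ and $K$, it coincides with such a matrix on each ball of
radius $r$. Here $k$ may depend on the ball.

\begin{lemma}\label{lemL}
Let $p\in(1,\infty)$. There is $N=N(d,\delta,p)$ such that:

i) if $a$ is layered with constant $K$, then \eqref{est} holds for
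$\lambda\ge NK^2$;

ii) if $a$ is locally layered, then $P$ is $W^{1,2}_p$-solvable with this $N$ and
with $\lambda_0$ depending also on $r$ and $K$.
\end{lemma}

\begin{proof}
Parabolic scaling reduces i) to $K=1$. It is then a special case of
\cite[Theorem 2.2]{Dong} if $k\ge1$, and of the result of \cite{Kr07} for
coefficients measurable in time if $k=0$. For ii), use a partition of unity with
small supports whose overlap is bounded in terms of $d$. The commutator terms are
absorbed for large $\lambda$. The same estimate holds along the segment joining
$a$ to the identity matrix, so the method of continuity applies.
\end{proof}

We turn to the algebraic part of the construction. Vectors in $(0,\infty)^m$ are
called positive, and $\one=(1,\dots,1)$. A \emph{scheme} in $\bR^m$ is a finite
set of \emph{types} $\nu$. Each type has a positive vector $A^\nu$, a direction
$k=k(\nu)\in\{1,\dots,m\}$, and finitely many \emph{layers} $j=0,1,\dots$ with
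fractions $\theta_j=\theta_j(\nu)>0$ and positive vectors $A^{\nu,j}$. We require
\begin{equation}\label{lam}
\sum_j\theta_j=1,\qquad\theta_0\ge\tfrac12,\qquad
\sum_j\theta_jA^{\nu,j}=A^\nu,\qquad A^{\nu,j}_k=A^\nu_k .
\end{equation}
Layer $0$ is called \emph{terminal}. Each layer $j\ge1$ is assigned a type
$\nu_j$, and $A^{\nu,j}=A^{\nu_j}$. We put
$$
\kappa_j=\kappa_j(\nu)=\max_iA^{\nu,j}_i/A^\nu_i\ge1 .
$$

\begin{lemma}\label{lemS}
Let $m\ge3$ and $1<p_0<m$. There are a scheme in $\bR^m$, numbers $\omega^\nu>0$
and positive vectors $B^\nu$ such that, for every $\nu$ and $k=k(\nu)$,
\begin{gather}
\sum_{j\ge1}\theta_j(2\kappa_j)^{p_0}\omega^{\nu_j}\le\tfrac12\omega^\nu,
\label{contr}\\
\frac{B^\nu}{B^\nu_k}=\sum_{j\ge0}\theta_j\frac{B^{\nu,j}}{B^{\nu,j}_k},
\qquad\text{where } B^{\nu,0}=A^{\nu,0},\ \ B^{\nu,j}=B^{\nu_j}\ (j\ge1).
\label{second}
\end{gather}
Moreover, there is a type $\nu_*$ such that $A^{\nu_*}=\one$ and $B^{\nu_*}$ is
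not a multiple of $\one$.
\end{lemma}

Formula \eqref{second} is the homogenization formula for a laminate. By
\eqref{lam} it also holds with $A$ in place of $B$, with the same terminal
layers.

\begin{proof}
We use parameters
$$
q=2^m\ve\le\tfrac14,\qquad 0<\sigma\le\ve/2,\qquad\eta=q/(1+4/\sigma),
$$
where $\ve$ and then $\sigma$ are chosen below. The scheme consists of $m$ copies
of one family of types, indexed by a distinguished coordinate $r$. Each copy has
a \emph{root} type, whose vector is $\one$. We describe the copy $r=1$. The $r$th
copy is obtained by interchanging the indices $1$ and $r$ throughout, including
the indices of the copies referred to.

\emph{The types.} There are main types $\sfm_2,\dots,\sfm_{m+1}$ and auxiliary
types $\sfs_2,\dots,\sfs_m$. The root is $\sfm_2$, and
$$
A^{\sfm_2}=\one,\qquad A^{\sfm_3}=(1,1,\ve,\dots,\ve),\qquad
A^{\sfm_k}=(1,\ve,\dots,\ve)\quad(4\le k\le m+1).
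$$

For $2\le k\le m$ the type $\sfm_k$ has direction $k$ and three layers. Write
$A=A^{\sfm_k}$. One layer has type $\sfm_{k+1}$ and fraction $q$. Note that its
vector has the same first and $k$th components as $A$, and that none of its
components exceeds that of $A$. The terminal layer has fraction $1/2$, first
component $1$, $k$th component $A_k$, and all other components $q\ve$. The third
layer has type $\sfs_k$ and fraction $1/2-q$, and $A^{\sfs_k}$ is defined by
\eqref{lam}. Then
$$
A^{\sfs_k}_1=1,\qquad A^{\sfs_k}_k=A_k,\qquad A_i\le A^{\sfs_k}_i\le4A_i .
$$

The type $\sfs_k$ has direction $1$ and two layers. One has fraction $\sigma$ and
is the root of the $k$th copy. The other is terminal, with vector
$(A^{\sfs_k}-\sigma\one)/(1-\sigma)$.

The type $\sfm_{m+1}$ has direction $1$ and two layers. One has type $\sfm_2$ and
fraction $\theta=\ve(1-\eta)$. The other is terminal, with first component $1$
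and all other components $\ve\eta/(1-\theta)$. Conditions \eqref{lam} hold for
all these types.

\emph{The weights.} For the passages $\sfm_k\to\sfm_{k+1}$, $\sfm_k\to\sfs_k$,
$\sfs_k\to\text{root}$ and $\sfm_{m+1}\to\text{root}$, the number $\kappa_j$ is at
most $1$, $4$, $1/\ve$ and $1/\ve$ respectively. Give every root the weight $1$,
and set
$$
\omega^{\sfs_k}=2\sigma(2/\ve)^{p_0},\qquad
\omega^{\sfm_{m+1}}=2\ve(2/\ve)^{p_0},
$$
$$
\omega^{\sfm_k}=2\big(2^{p_0}q\,\omega^{\sfm_{k+1}}+8^{p_0}\omega^{\sfs_k}\big),
\qquad k=m,\dots,3 .
$$
Then \eqref{contr} holds provided that the last expression is at most $1$ for
$k=2$. As $\sigma\to0$ it tends to $N(m,p_0)\ve^{m-p_0}$. Since $p_0<m$, we can
fix $\ve$ and then $\sigma$ so that it is less than $1$.

\emph{The vectors $B^\nu$.} Take $\Lambda\ge1/\eta$ so large that all terminal
vectors lie in the convex cone of positive $B$ with $B_i\le\Lambda B_l$ for all
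$i,l$. This cone also contains the compact convex sets
$$
\cK_r=\{B:\ B_r=1,\ \ \Lambda^{-1}\le B_i\le\eta\ \text{ for }i\ne r\}.
$$
Assign an element of $\cK_r$ to the $r$th root, for each $r$. In the first copy,
\eqref{second} now defines successively $B^{\sfs_k}$, $B^{\sfm_{m+1}}$,
$B^{\sfm_m},\dots,B^{\sfm_3}$ and a new value of $B^{\sfm_2}$, all normalized to
have first component $1$. They lie in the cone and depend continuously on the
data. We claim that the new value belongs to $\cK_1$. By symmetry we then have a
continuous map of $\prod_r\cK_r$ into itself. A fixed point, which exists by
Brouwer's theorem, proves the lemma with $\nu_*=\sfm_2$.

First let $B=B^{\sfs_k}$, and let $B'\in\cK_k$ be the vector of the $k$th root.
Then $B_k/B_1\ge\sigma B'_k/B'_1$ and $B_i/B_1\le\sigma B'_i/B'_1+4$. Hence
\begin{equation}\label{switch}
B^{\sfs_k}_i/B^{\sfs_k}_k\le\eta+4\eta/\sigma=q,\qquad i\ne1,k .
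\end{equation}
Next, $B_i^{\sfm_{m+1}}\le\theta\eta+\ve\eta\le2\ve\eta$ for $i\ge2$. Finally let
$B=B^{\sfm_k}$ and $B'=B^{\sfm_{k+1}}$ with $2\le k\le m$. By \eqref{switch} and
the choice of the terminal layer,
$$
B_1/B_k\ge qB'_1/B'_k,\qquad B_i/B_k\le qB'_i/B'_k+q\quad(i\ne1,k).
$$
Since $B_1=B'_1=1$, this gives
$$
B_k\le B'_k/q,\qquad B_i\le B'_i+B'_k\quad(i\ne1,k).
$$
By downward induction on $k$, the component $B^{\sfm_k}_i$ is at most
$2^{m+2-k}\ve\eta$ for $2\le i<k$, and at most $2^{m+2-k}\ve\eta/q$ for $i\ge k$.
For $k=2$ the latter bound equals $\eta$. The claim and the lemma are proved.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

Put
$$
\partial_0=D_t,\qquad\partial_i=D_{ii}\ \ (i\ge1,\text{ no summation}),\qquad
\partial u=(\partial_0u,\partial_1u,\dots).
$$
Let $I=\{0,\dots,d\}$ in the general case, and $I=\{1,\dots,d\}$ for the
time-independent statement. In both cases $m=|I|\ge3$ and $p_0<m$. We take the
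scheme of Lemma \ref{lemS}, with coordinates labelled by $I$. If $0\notin I$, we
give all its vectors a $0$th component equal to $1$. The sets and functions in
the following construction depend only on the variables $z^i$, $i\in I$. For
these objects, boxes, compactness and measure refer to those variables.

\subsection*{The coefficients}
For each type $\nu$, divide $(0,1)$ into open intervals $J_j$ of lengths
$\theta_j$. Let $h^\nu$ be the $1$-periodic function equal to $A^{\nu,j}-A^\nu$
on $J_j$. By \eqref{lam} it has mean zero, and its component in the direction
$k(\nu)$ vanishes.

We define vector fields $F^n$ and finite families of disjoint open boxes, the
\emph{cells of stage} $n$, with union $\Omega_n$. Each cell has a type $\nu$, and
$F^n=A^\nu$ on it. At stage $0$ we have $F^0\equiv\one$ and a single cell
$\Omega_0=(-1,1)^I$ of type $\nu_*$. To pass from $n$ to $n+1$ we choose, in this
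order:
\begin{enumerate}
\item for each cell $R$, a box $R'\Subset R$ and $[0,1]$-valued functions
$\zeta_R,\chi_R\in C_0^\infty(R)$, with $\zeta_R=1$ on $R'$ and $\chi_R=1$ near
$\supp\zeta_R$;
\item a number $\rho_n\le\rho_{n-1}$ (where $\rho_{-1}=1$), smaller than the
distance from each $\supp\chi_R$ to the boundary of $R$;
\item a number $\mu_n\ge1$.
\end{enumerate}
On a cell $R$ of type $\nu$ and direction $k$ set
$$
g^n=\zeta_R\,h^\nu(\mu_nz^k).
$$
Let $g^n=0$ outside $\Omega_n$, and $F^{n+1}=F^n+g^n$. For $j\ge1$, the components
of $R_j=R'\cap\{\mu_nz^k\in J_j+\bZ\}$ are the cells of stage $n+1$, and they have
type $\nu_j$.

At each stage we shall impose finitely many conditions, none of which depends on
$p$. All of them hold if $|R\setminus R'|$ is small enough, then $\rho_n$ is small
enough, and then $\mu_n$ is large enough. The first is
$|\Omega_{n+1}|\le\frac23|\Omega_n|$, which can be achieved because
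$\theta_0\ge1/2$. Then $F^n(z)$ is eventually constant for a.e.\ $z$, and we
denote the limit by $F$. All $F^n$ take values in the convex hull of finitely many
positive vectors. Thus
$$
a^n=\operatorname{diag}(F^n_1,\dots,F^n_d)/F^n_0,\qquad
a=\operatorname{diag}(F_1,\dots,F_d)/F_0
$$
are $\bS_\delta$-valued, with $\delta$ depending only on the scheme.

Each $a^n$ is locally layered. Indeed, given $z$, take the cell $R$ of the latest
stage $l<n$ such that $z\in\supp\zeta_R$. Then
$F^n=A^\nu+\zeta_Rh^\nu(\mu_lz^k)$ near $z$. If there is no such cell, then
$F^n=\one$ near $z$. Compactness gives a uniform radius.

We need the usual corrector. Let $R$ be a cell of stage $n$ with direction $k$,
and let $h$ be a $1$-periodic vector-valued step function with mean zero. Let
$\psi(z^k)$ be the periodic function with mean zero such that
$\partial_k\psi=h(\mu_nz^k)$. Then $\psi$ is of order $1/\mu_n$, and so is $\psi'$
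if $k\ge1$. For $V$ smooth near $\supp\zeta_R$, put
$\cC_R(h,V)=\zeta_R\,\psi\cdot\partial V$. With $e_k$ the $k$th basis vector, the
product rule gives
\begin{equation}\label{corr}
|\cC_R(h,V)|+\big|\partial\,\cC_R(h,V)-\zeta_R\big(h(\mu_nz^k)\cdot\partial V\big)e_k\big|
\le\frac K{\mu_n}\sum_{|\alpha|\le4}|D_z^\alpha V|\,1_{\supp\zeta_R}.
\end{equation}
Here and below, $K$ denotes constants which may depend on $p_0$ and on the choices
made before $\mu_n$, but not on $\mu_n$ or $p$.

\subsection*{The a priori estimate}
In order to use Agmon's method we work with one more spatial variable $z^{d+1}$,
on which the coefficients do not depend. We append to each vector $A^\nu$,
$A^{\nu,j}$, $F^n$ a component equal to its $0$th component. This affects neither
\eqref{lam} nor the numbers $\kappa_j$. The operator $\cP_n=F^n\cdot\partial$ then
equals $F^n_0(P_n+\partial_{d+1})$, where $P_n$ has the coefficients $a^n$.

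\begin{proposition}\label{propE}
The parameters can be chosen so that for each $p\in(1,p_0]$ there is $N$,
independent of $\bar n$, with
$$
\|\partial u\|_{L_p}\le N\|\cP_{\bar n}u\|_{L_p}+N\|u\|_{L_p}
\qquad\text{for all }\bar n\ge0,\ u\in W^{1,2}_p(\bR^{d+2}).
$$
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the $L_p$ norm and $[u]=\|u\|+\|\partial u\|$. By the
Calder\'on--Zygmund inequality, $[u]$ is equivalent to the $W^{1,2}_p$ norm. The
constants $N$ depend only on $d$, $p$ and the scheme. The symbol $O_n$ stands for
any function with norm at most $N2^{-n}[u]$.

Let $\chi_n=\sum\chi_R$, the sum being over the cells of stage $n$. In this proof
we stop the construction after $\bar n$ steps, that is, we put $g^n=0$, $\chi_n=0$
and $\Omega_n=\emptyset$ for $n\ge\bar n$. Let $T_n$ be the convolution in all
variables with a standard mollifier of radius $\rho_n$. Set
$$
f=\cP_{\bar n}u,\qquad U_n=u+\chi_n(T_nu-u),\qquad f_n=f+\chi_n(T_nf-f).
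$$
Directly, and then by interpolation,
\begin{equation}\label{moll}
\|T_nu-u\|\le N\rho_n[u],\qquad\|D(T_nu-u)\|\le N\rho_n^{1/2}[u].
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\cP_nU_n=f_n+O_n .
\end{equation}
We have
$$
\cP_nU_n=(1-\chi_n)\cP_nu+\chi_n\cP_nT_nu+(\cP_n\chi_n-\chi_n\cP_n)(T_nu-u).
$$
By \eqref{moll}, the commutator term is $O_n$ if $\rho_n$ is small. All $g^l$ with
$l\ge n$ vanish where $\chi_n\ne1$, so the first term equals $(1-\chi_n)f$. Since
$F^n$ is constant on each cell, on $\supp\chi_n$ we have
$$
\cP_nT_nu=T_n\cP_nu=T_nf-\sum_{l\ge n}T_n(g^l\cdot\partial u).
$$
If $\varphi_n$ is the kernel of $T_n$, then $T_n(g^l\cdot\partial u)(z)$ is a
finite sum of integrals
$$
\int\varphi_n(z-y)\,\zeta_R(y)\,h^\nu_i(\mu_ly^k)\,\partial_iu(y)\,dy,
\qquad i\ne k .
$$
As $i\ne k$, we can move $\partial_i$ onto $\varphi_n\zeta_R$ without
differentiating $h_i^\nu$. We then integrate by parts once in $y^k$, using that
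$h^\nu_i$ has a bounded primitive. The result is at most
$K\mu_l^{-1}\int_{|z-y|<1}(|u|+|u_{y^k}|)\,dy$, with $K$ fixed before $\mu_l$. So
for large $\mu_l$ we have $T_n(g^l\cdot\partial u)=O_l$ for all $n\le l$. This
proves \eqref{step1}.

\emph{Step 2.} We compare $U_{n+1}$ with $U_n$. On a cell $R$ of stage $n$, type
$\nu$ and direction $k$, define a function $c_n$ and a linear map $\Gamma_n(z)$ by
$$
c_n=-\cC_R(h^\nu,U_n)/A^\nu_k,\qquad
\Gamma_nH=H-\frac{g^n\cdot H}{A^\nu_k}\,e_k .
$$
Outside $\Omega_n$ put $c_n=0$ and $\Gamma_nH=H$. Since $F^{n+1}_k=A_k^\nu$ in $R$,
we have $F^{n+1}\cdot\Gamma_nH=F^n\cdot H$ everywhere. Let
$K_n=1+\max_R\sup|D_z\zeta_R|$. Near $\supp\zeta_R$ we have $U_n=T_nu$, so
\eqref{corr} gives, for large $\mu_n$,
$$
\partial(U_n+c_n)=\Gamma_n\partial U_n+O_n,\qquad K_n^2c_n=O_n .
$$
Put $w_n=U_{n+1}-U_n-c_n$. By \eqref{step1}, and by \eqref{moll} with $\rho_n$
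small,
$$
\cP_{n+1}w_n=f_{n+1}-f_n+O_n,\qquad K_n^2w_n=O_n .
$$
The function $w_n$ vanishes outside $\supp\chi_n$. On each cell $R$ of stage $n$,
the coefficients of $\cP_{n+1}/F_0^{n+1}$ agree with a layered matrix with
constant $NK_n$. Applying Lemma \ref{lemL} i) to each $w_n1_R$ and summing the
$p$th powers, we get
$\|\partial w_n\|\le N\|\cP_{n+1}w_n\|+NK_n^2\|w_n\|$. Therefore
\begin{equation}\label{step2}
\partial U_{n+1}=\Gamma_n\partial U_n+E_n,\qquad
\|E_n\|\le N\|f_{n+1}-f_n\|+N2^{-n}[u].
\end{equation}

\emph{Step 3.} We show that
\begin{equation}\label{step3}
\sum_n\|f_{n+1}-f_n\|^p\le N\|f\|^p .
\end{equation}
The function $1_{J_j+\bZ}-\theta_j$ has a primitive bounded by $1$. Hence, for a
cell $R$ of stage $n$ and $\Phi\ge0$,
\begin{equation}\label{equi}
\int_{R_j}\Phi\le\int\zeta_R\Phi\,1_{J_j+\bZ}(\mu_nz^k)
\le\theta_j\int_R\Phi+\frac1{\mu_n}\int|D_{z^k}(\zeta_R\Phi)| .
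\end{equation}
For $\Phi=|T_nf|^p$ the last integral is at most $K\|f\|^p$. Since
$\sum_{j\ge1}\theta_j\le1/2$, for large $\mu_n$ we obtain
$$
\int_{\Omega_{n+1}}|T_nf|^p\le\frac12\int_{\Omega_n}|T_nf|^p+2^{-n}\|f\|^p,
$$
and so
$$
\int_{\Omega_n}|T_nf|^p\le2\int_{\Omega_n\setminus\Omega_{n+1}}|T_nf|^p
+2^{1-n}\|f\|^p .
$$
The sets $\Omega_n\setminus\Omega_{n+1}$ are disjoint. By the Hardy--Littlewood
theorem, it follows that $\sum_n\int_{\Omega_n}|T_nf|^p\le N\|f\|^p$. Now
\eqref{step3} is a consequence of
$$
|f_{n+1}-f_n|\le|f|1_{\Omega_n\setminus\Omega_{n+2}}+|T_nf|1_{\Omega_n}
+|T_{n+1}f|1_{\Omega_{n+1}} .
$$

\emph{Step 4.} Introduce the norms $|H|_\nu=\sum_iA^\nu_i|H_i|$, and let
$$
X_n=\Big(\sum_R\omega^\nu\int_R|\partial U_n|_\nu^p\Big)^{1/p},
$$
where $R$ runs over the cells of stage $n$ and $\nu$ is the type of $R$. On $R_j$
we have $g^n=A^{\nu,j}-A^\nu$. Both $A^{\nu,j}_i$ and $|g^n_i|$ are at most
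$\kappa_jA^\nu_i$ there, and hence
$$
|\Gamma_nH|_{\nu_j}\le2\kappa_j|H|_\nu\quad\text{on }R_j .
$$
Apply \eqref{equi} with $\Phi=|\partial U_n|_\nu^p$. The last integral in
\eqref{equi} is then at most $K\|u\|^p$, and we take $\mu_n$ so large that the
total error is at most $2^{-np_0}\|u\|^p$. Using \eqref{step2}, \eqref{contr} and
$p\le p_0$, we obtain
$$
X_{n+1}\le2^{-1/p}X_n+N\|E_n\|+N2^{-n}[u].
$$
By \eqref{step2} and \eqref{step3}, for every $n_0$ this yields
$$
\Big(\sum_{n\ge n_0}\big(X_n^p+\|E_n\|^p\big)\Big)^{1/p}
\le NX_{n_0}+N\|f\|+N2^{-n_0}[u].
$$
On $\Omega_n\setminus\Omega_{n+1}$ we have $\partial u=\partial U_{n+1}$. By
\eqref{step2}, the norm of $\partial u$ on this set is at most $NX_n+\|E_n\|$.
Outside $\Omega_{n_0}$ we have $\partial u=\partial U_{n_0}$. Consequently,
$$
\|\partial u\|\le N\|\partial U_{n_0}\|+N\|f\|+N2^{-n_0}[u].
$$
By Lemma \ref{lemL} ii) and \eqref{step1},
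$$
\|\partial U_{n_0}\|\le N\|f\|+N2^{-n_0}[u]+N'\|u\|,
$$
where only $N'$ depends on $n_0$, and neither constant depends on $\bar n$. It
remains to take $n_0$ so large that the terms with $\|\partial u\|$ on the right
are absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} i)]
Let $u\in W^{1,2}_p(\bR^{d+1})$ and $\lambda\ge1$. We follow Agmon and apply
Proposition \ref{propE} to $u(t,x)\xi(z^{d+1})\cos(\sqrt\lambda z^{d+1})$, with a
fixed nonzero $\xi\in C_0^\infty(\bR)$. This gives
$$
\lambda\|u\|_{L_p}+\|\partial u\|_{L_p}
\le N\|P_nu-\lambda u\|_{L_p}+N\sqrt\lambda\|u\|_{L_p}.
$$
So \eqref{est} holds for $P_n$, with $N$ and $\lambda_0$ independent of $n$. By
dominated convergence it holds for $P$. By Lemma \ref{lemL} ii), the equation
$P_nu_n-\lambda u_n=f$ is solvable for large $\lambda$, and hence for all
$\lambda\ge\lambda_0$ by the method of continuity in $\lambda$. The $u_n$ are
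bounded in $W^{1,2}_p$, and $a^n\to a$ boundedly a.e. Any weak limit point of
$u_n$ therefore solves \eqref{pde}.
\end{proof}

\subsection*{Nonuniqueness}
\begin{proof}[Proof of Theorem \ref{thmA} ii)]
We drop the variable $z^{d+1}$. Define $\tilde F^n=F^n$ outside $\Omega_n$, and
$\tilde F^n=B^\nu$ on the cells of stage $n$ and type $\nu$. Let $\tilde a^n$ and
$\tilde P_n$ be the corresponding matrices and operators. Then $\tilde a^n\to a$
a.e. After decreasing $\delta$, all $\tilde a^n$ are $\bS_\delta$-valued.

Choose $H\in\bR^I$ with $B^{\nu_*}\cdot H=0$ and $\one\cdot H=1$. Let $v$ be a
polynomial of degree at most two in $z^i$, $i\in I$, with $\partial v=H$ and
$v(0)=0$. For a positive vector $V$ write $\widehat V=V/\sum_{i\in I}V_i$. Fix
$\beta>0$, to be chosen at the end in terms of $d$ and the scheme only. We
construct functions $\tilde v_n$ of $z^i$, $i\in I$, which are smooth on each cell
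of stage $n$, such that $\tilde v_n-v\in W^{1,2}_\infty$ has compact support in
$\Omega_0$ and
\begin{equation}\label{vn}
\sup|\tilde v_n-v|+
\big\|\widehat{\tilde F^n}\cdot\partial\tilde v_n\big\|_{L_{d+1}(\Omega_0)}
\le\beta(1-2^{-n}).
\end{equation}

Start with $\tilde v_0=v$. Suppose that $\tilde v_n$ is given, and let $R$ be a
cell of stage $n$, type $\nu$ and direction $k$. Let $b$ be the $1$-periodic
function equal to $\widehat{B^{\nu,j}}$ on $J_j$. Summing the components of
\eqref{second} over $I$ shows that the mean of $1/b_k$ is $1/\widehat{B^\nu}_k$.
By \eqref{second} again, $h=(\widehat{B^\nu}-b)/b_k$ has mean zero. (Only the
components in $I$ matter here.) Put
$$
\tilde v_{n+1}=\tilde v_n+\cC_R(h,\tilde v_n)\ \text{ in }R,\qquad
\tilde v_{n+1}=\tilde v_n\ \text{ outside }\Omega_n .
$$
This function is smooth on the new cells. In $R'$ we have
$\widehat{\tilde F^{n+1}}=b(\mu_nz^k)$ a.e. Also,
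$b\cdot(Y+(h\cdot Y)e_k)=\widehat{B^\nu}\cdot Y$ for every $Y\in\bR^I$. Hence
\eqref{corr} gives
$$
\big|\widehat{\tilde F^{n+1}}\cdot\partial\tilde v_{n+1}
-\widehat{\tilde F^n}\cdot\partial\tilde v_n\big|
\le N\sup|\partial\tilde v_n|\,1_{R\setminus R'}+K/\mu_n\quad\text{in }R,
$$
with $N$ depending only on the scheme, and
$|\tilde v_{n+1}-\tilde v_n|\le K/\mu_n$. So \eqref{vn} holds for $n+1$ if the
measures $|R\setminus R'|$ are small and then $\mu_n$ is large.

The vectors $A^\nu$ also satisfy \eqref{second}. The same construction therefore
gives functions $v_n$, with $v_0=v$ and
\begin{equation}\label{vn2}
\sup|v_n-v|+\big\|\widehat{F^n}\cdot\partial v_n-1/m\big\|_{L_{d+1}(\Omega_0)}
\le\beta .
\end{equation}
Outside $\Omega_0$ we have $P_nv_n=\tilde P_n\tilde v_n=1$. Inside, $P_nv_n$ and
$\tilde P_n\tilde v_n$ equal $\widehat{F^n}\cdot\partial v_n$ and
$\widehat{\tilde F^n}\cdot\partial\tilde v_n$ up to factors that lie between two
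positive constants depending only on the scheme.

For a process $x_\cdot$ starting from the origin, set
$$
\Xi(x_\cdot)=E\,v(1,x_1)-E\int_0^11_{\Omega_0^c}(t,x_t)\,dt .
$$
Let $x^n_\cdot$ and $\tilde x^n_\cdot$ solve \eqref{sde} for $a^n$ and
$\tilde a^n$, with $(t_0,x_0)=(0,0)$. By Doob's inequality,
$E\int_0^11_{\Omega_0}(t,x^n_t)\,dt\ge c(d,\delta)>0$. It\^o's formula for $v_n$
and $\tilde v_n$, together with \eqref{kry}, \eqref{vn} and \eqref{vn2}, now gives
$$
\Xi(x^n_\cdot)\ge c_1-N_1\beta,\qquad\Xi(\tilde x^n_\cdot)\le N_1\beta .
$$
Here $c_1,N_1>0$ depend only on $d$ and the scheme. We take $\beta=c_1/(4N_1)$.

Along a subsequence, $x^n_\cdot$ and $\tilde x^n_\cdot$ converge in distribution
to two solutions of \eqref{sde} for $a$. The functional $\Xi$ passes to the limit,
because all moments of $x_1$ are uniformly bounded and, by \eqref{kry}, the limit
processes spend no time on the boundary of $\Omega_0$. Its values on the two
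limits are at least $3c_1/4$ and at most $c_1/4$. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For $n\ge1$, the matrices $a^n$ and $\tilde a^n$ equal the identity outside a
compact subset of $\Omega_0$, and $\partial v_n$, $\partial\tilde v_n$ are
bounded. So the last proof remains valid for sufficiently close mollifications of
$a^n$ and $\tilde a^n$, which can be chosen to converge to $a$ a.e. The functional
$\Xi$ depends only on one-dimensional distributions. Hence, for some
$f\in C_0^\infty$, the two limit processes give different values of
$E\int_0^\infty e^{-\lambda t}f(t,x_t)\,dt$. By the Krylov--Safonov estimate, the
two corresponding sequences of bounded solutions converge locally uniformly along
a subsequence. Their limits are continuous and differ at the origin, so at most
one of them is the $W^{1,2}_p$ solution.
\end{proof}

\section{Coefficients measurable in two spatial variables}\label{sec5}

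In this section we prove Theorem \ref{thmB}. The idea is to show that the second
derivatives of a Sobolev solution are integrable against the Green's function of
\emph{every} solution of \eqref{sde}. We rely on the following known results.

\begin{proposition}\label{propK}
There is $\theta_*(\delta)>0$ such that i) and ii) hold for
$p\in(2,2+\theta_*)$.

i) {\rm(\cite{DK})} If $d\ge2$ and $a$ is a model, then $P$ is
$W^{1,2}_p$-solvable with $N=N(d,\delta,p)$ and any $\lambda_0>0$.

ii) {\rm(\cite{Kr19})} If Assumption \ref{ass} $(\gamma)$ holds with a
sufficiently small $\gamma=\gamma(d,\delta,p)$, then $P$ is $W^{1,2}_p$-solvable,
with $N$ and $\lambda_0$ depending only on $d,\delta,p,R_0$.

iii) {\rm(\cite{DKL})} Let $\cS\subset\bS_\delta$ be compact and convex, $q>d+1$,
$Q=(t_1,t_2)\times B_r$, and $g\in L_q(Q)$. Then the equation
$y_t+\min_{\alpha\in\cS}\alpha^{ij}D_{ij}y=g$ has a solution $y\in W^{1,2}_q(Q)$
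vanishing on the lateral boundary and at $t=t_2$, and
$\|y\|_{W^{1,2}_q}\le N(d,\delta,q,Q)\|g\|_{L_q}$.
\end{proposition}

In i) and ii), the method of continuity can be run in the subspace of functions
vanishing for $t\ge T$. After multiplication by $e^{-\lambda t}$, this gives the
solvability of the Cauchy problem with $\lambda=0$ on finite time intervals.

Fix $2<p<p_1$ such that $1/p-1/p_1<1/(d+2)$ and both exponents are admissible in
Proposition \ref{propK} for the ellipticity constant $\delta^3/2$. From now on,
$N$ depends only on $d$ and $\delta$. We write $\cD u=(u_t,D^2u)$ and
$G(E)=\int_EG$. By $\bM$ we denote the uncentered maximal function over the
cylinders $C_r(z)$.

\begin{lemma}\label{lemG}
Let $0\le G\in L_{(d+1)/d}(C_4)$ satisfy $\int G\,P\phi\le0$ for all
$0\le\phi\in C_0^\infty(C_4)$. Then
\begin{equation}\label{G1}
\int_{C_2}|g|\,G\le N\|g\|_{L_{d+1}(C_2)}G(C_4).
\end{equation}
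If also $(|a-\bar a|)_{C_4}\le\gamma$ for a model $\bar a$, then for every Borel
set $E$ of points $(t,x')$,
\begin{equation}\label{G2}
G\big(C_1\cap(E\times\bR^{d-2})\big)
\le N\big(|E|^{1/p}+\gamma^{1/(2d+2)}\big)G(C_4).
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in W^{1,2}_{2d+2}(C_4)$ with $|y|\le b$, where $b>0$, and let
$\zeta\in C_0^\infty(C_4)$ be a cutoff function. Put $Y=y+2b\in[b,3b]$ and
$\phi=\zeta^2Y^2/b$. By approximation, $\phi$ is an admissible test function. The
term $2\zeta^2a^{ij}D_iyD_jy/b$ in $P\phi$ absorbs the terms that are linear in
$Dy$, so $P\phi\ge2(Y/b)\zeta^2Py-Nb$. Thus
\begin{equation}\label{G0}
\int\zeta^2(Py)_+G\le3\int\zeta^2(Py)_-G+Nb\,G(C_4).
\end{equation}

To prove \eqref{G1}, we may assume that $g\ge0$ is bounded and vanishes outside
$C_2$. Take $y$ from Proposition \ref{propK} iii), with $\cS=\bS_\delta$ and
$Q=C_4$. Then $Py\ge g$, and $|y|\le N\|g\|_{L_{d+1}}$ by the parabolic
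Aleksandrov estimate. Now use \eqref{G0} with $\zeta=1$ on $C_2$.

To prove \eqref{G2}, put $\tau(t)=\bar a^{11}+\bar a^{22}$. Let $\cS$ be the set
of symmetric $2\times2$ matrices with trace $1$ and eigenvalues at least
$\delta^2/2$. The upper left block of $\bar a/\tau$ lies in $\cS$. Apply
Proposition \ref{propK} iii) in two space variables, after the bi-Lipschitz change
of time $t\mapsto\int_0^t\tau$. We get a function $y(t,x')$ on
$(-16,16)\times\{|x'|<4\}$, with zero lateral and terminal data, such that
$$
y_t+\tau(t)\min_{\alpha\in\cS}\alpha^{ij}D_{ij}y=1_E,\qquad
\|y\|_{W^{1,2}_{2d+2}}\le N .
$$
We claim that $|y|\le N|E|^{1/p}$. Indeed, $y$ solves a linear equation whose
matrix $\tau\alpha(t,x')$ is a two-dimensional model with constant $\delta^3/2$.
Mollifying this matrix changes the right-hand side to $1_E+e$, where $e$ is
arbitrarily small in $L_{2d+2}$. By the maximum principle, $|y|$ is bounded by the
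solution of the Cauchy problem for the mollified operator with right-hand side
$-|1_E+e|$, extended by zero. Proposition \ref{propK} i) and the embedding
$W^{1,2}_p(\bR^3)\subset L_\infty$ for $p>2$ give the claim.

Finally, $Py\ge1_E-|a-\bar a||D^2y|$. Use \eqref{G0} with
$\zeta\in C_0^\infty(C_2)$ equal to $1$ on $C_1$, and estimate the integral of
$|a-\bar a||D^2y|G$ by \eqref{G1} and H\"older's inequality. This gives
\eqref{G2}.
\end{proof}

\begin{lemma}\label{lemC}
Suppose that the condition in Assumption \ref{ass} $(\gamma)$ holds for all
$r\le8$, with $\gamma\le1$ as small as Proposition \ref{propK} ii) requires for
$p_1$. Let $G$ be as in Lemma \ref{lemG}. Let $u\in W^{1,2}_{p_1}(C_{21})$ satisfy
$|Pu|\le1$ and $(|\cD u|^p)_{C_{21}}\le s^p$, where $s\ge1$. Then for $K\ge1$,
$$
G\big(C_1\cap\{\bM(1_{C_2}|\cD u|^p)>(Ks)^p\}\big)
\le N\big(K^{-p_1/p}+\gamma^\beta+s^{-\beta}\big)G(C_4),
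$$
where $\beta=\beta(d,\delta)>0$.
\end{lemma}

\begin{proof}
By the parabolic Sobolev--Poincar\'e inequality, there is an affine function
$\ell(x)$ such that $u-\ell$ and $D(u-\ell)$ have norms at most
$N\|\cD u\|_{L_p(C_{16})}$ in $L_{p_1}(C_{16})$. Applying Proposition \ref{propK}
ii) to $u-\ell$ times a cutoff function, we get
$\|\cD u\|_{L_{p_1}(C_8)}\le Ns$.

Take a smooth model $\bar a$ with $(|a-\bar a|)_{C_8}\le2\gamma$, and let $\bar P$
be its operator. Let $w$ solve $\bar Pw=1_{C_8}\bar Pu$ in $(-64,64)\times\bR^d$
with zero terminal data. By Proposition \ref{propK} i) and H\"older's inequality,
$$
\|\cD w\|_{L_p}\le N+N\gamma^{1/p-1/p_1}s .
$$
So the set where $\bM(1_{C_2}|\cD w|^p)>(Ks/2)^p$ has Lebesgue measure at most
$N(s^{-1}+\gamma^{1/p-1/p_1})^p$. By \eqref{G1}, the integral of $G$ over its
intersection with $C_1$ is at most $N(\gamma^\beta+s^{-\beta})G(C_4)$.

The function $v=u-w$ is smooth in $C_8$ and satisfies $\bar Pv=0$ and
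$\|\cD v\|_{L_p(C_8)}\le Ns$. Its derivatives in $x''$ satisfy the same equation.
We subtract an affine function as above, and apply Proposition \ref{propK} i) with
cutoff functions to $v$ and then successively to these derivatives. This gives
$\|D^l_{x''}\cD v\|_{L_{p_1}(C_4)}\le Ns$ for $l\le d$. By the Sobolev embedding
in $x''$, there is a function $\omega(t,x')$ with
$$
|\cD v|\le\omega\ \text{ in }C_2,\qquad\|\omega\|_{L_{p_1}(\bR^3)}\le Ns .
$$
Now $\bM(1_{C_2}|\cD v|^p)$ is at most $N$ times the parabolic maximal function of
$\omega^p$ in the variables $(t,x')$. Hence it exceeds $(Ks/2)^p$ only within a
set $E\times\bR^{d-2}$ with $|E|\le NK^{-p_1}$. It remains to apply \eqref{G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \cite[\S6.2]{SV} it suffices to show that the one-dimensional distributions are
unique for every starting point, which we may take to be $(0,0)$. Fix
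$f\in C_0^\infty(\bR^{d+1})$ with $|f|\le1$ and $f=0$ for $t\ge T$, where $T>0$.
Solving the Cauchy problem and cutting off in $t$, we find
$u\in W^{1,2}_{p_1}(\bR^{d+1})$ with $Pu=f$ for $t>-1$ and $u=0$ for $t\ge T$. Set
$$
M=\big(\bM(|\cD u|^p)\big)^{1/p}\in L_{p_1},\qquad O_s=\{M>s\}.
$$

Let $x_t$ be any solution of \eqref{sde}. By \eqref{kry} there is a nonnegative
$G\in L_{(d+1)/d,\rm loc}$, vanishing for $t<0$, such that
$E\int_0^\infty g(t,x_t)\,dt=\int gG$ for all $g\ge0$. It\^o's formula gives
$\int G\,P\phi=-\phi(0,0)\le0$ for $0\le\phi\in C_0^\infty$. So, after translation
and scaling, Lemma \ref{lemG} applies in every cylinder, including those that
contain the origin. We claim that
\begin{equation}\label{MG}
\int_{t<T+1}MG<\infty .
\end{equation}

The cylinders $C_r(z)$ are the balls of the metric
$\max(|t-t'|^{1/2},|x-x'|)$. Take a Whitney covering of the open set $O_s$ by
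cylinders $C_{r_j}(z_j)$, where $20r_j$ is the distance from $z_j$ to the
complement of $O_s$, such that the $C_{4r_j}(z_j)$ have overlap at most $N$. For
large $s$ we have $O_s\subset\{t<T+1\}$, so $G(O_s)\le T+1$. Since $|O_s|\to0$,
for large $s$ we also have $8r_j\le R_0$, and $C_{21r_j}(z_j)\subset\{t>-1\}$
whenever $C_{r_j}(z_j)$ meets $\{t\ge0\}$.

The cylinder $C_{21r_j}(z_j)$ contains a point where $M\le s$. Hence the average
of $|\cD u|^p$ over it is at most $s^p$. Likewise, the average is at most $Ns^p$
over any cylinder that meets $C_{r_j}(z_j)$ and is not contained in
$C_{2r_j}(z_j)$. Thus, for $K\ge N$,
$$
\bM\big(1_{C_{2r_j}(z_j)}|\cD u|^p\big)>(Ks)^p\quad\text{on }
O_{Ks}\cap C_{r_j}(z_j).
$$
We apply Lemma \ref{lemC} after the parabolic scaling that preserves $\cD u$, and
sum over $j$. This gives
$$
G(O_{Ks})\le N\big(K^{-p_1/p}+\gamma^\beta+s^{-\beta}\big)G(O_s).
$$
Since $p_1>p$, we can choose $K=K(d,\delta)$, and then $\gamma=\gamma(d,\delta)$,
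so that $G(O_{Ks})\le(2K)^{-1}G(O_s)$ for all large $s$. Iterating this inequality
proves \eqref{MG}.

Let $u^\ve$ be the parabolic mollifications of $u$. They are smooth, have bounded
derivatives, and vanish for $t\ge T+1$ when $\ve$ is small. By It\^o's formula,
$u^\ve(0,0)=-\int G\,Pu^\ve$. Moreover, $|Pu^\ve|\le NM$, and $Pu^\ve\to f$ a.e.\
in $\{t>0\}$. By \eqref{MG} and dominated convergence,
$$
E\int_0^\infty f(t,x_t)\,dt=-\lim_{\ve\to0}u^\ve(0,0).
$$
The right-hand side does not depend on the choice of the solution $x_t$. Since $f$
is arbitrary and the paths are continuous, the distribution of $x_t$ is determined
for each $t$. The theorem is proved.
\end{proof}

\end{document}
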